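\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,a4wide}

\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\TOP}{\mathbf{TOP}}
\newcommand{\Flow}{\mathbf{Flow}}
\newcommand{\PFlow}{\mathcal{P}\mathbf{Flow}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Glob}{Glob}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\inj}{\mathbf{inj}}
\DeclareMathOperator{\cof}{\mathbf{cof}}
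\title{Comparison of Moore flows and flows by a bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaucher proved that, for every reparametrization category $\cP$, the q-model categories of $\cP$-flows and of flows are Quillen equivalent. We give a short proof. A bar construction provides an explicit inverse, up to natural weak equivalences, of the right Quillen functor. Nothing has to be known about cofibrant $\cP$-flows or about the execution paths of a pushout. For Moore flows, the degree $0$ part of the construction is already sufficient after a change of topology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Presentation}

Flows \cite{model3} model concurrent processes by a set of states, spaces of execution paths, and an associative composition without identities. In a $\cP$-flow \cite{Moore1}, an execution path also has a length, which is an object of a reparametrization category $\cP$, and the maps of $\cP$ act on execution paths. Every flow $X$ gives a $\cP$-flow $\MM X$ on which this action is trivial. The functor $\MM$ has a left adjoint $\MM_!$, which divides out the action. The purpose of this paper is a simpler proof of the main theorem of \cite{Moore1}, which is Theorem~10.9 there.

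\begin{thmN}[Theorem~\ref{main}]
For every reparametrization category $\cP$, the adjunction $\MM_!\dashv\MM$ is a Quillen equivalence between the q-model structures of $\cP$-flows and of flows.
\end{thmN}

This theorem is one half of the comparison of flows with multipointed $d$-spaces, the other half being in \cite{Moore2,Moore3}. The only proof we know of is the original one. It studies $\MM_!$, and therefore needs to show that a q-cofibrant $\cP$-flow has a projectively cofibrant presheaf of execution paths \cite[Theorem~9.11]{Moore1}. This takes a biclosed tensor product of presheaves with its pushout product axiom, the Reedy description of the execution paths of a pushout from \cite{leftproperflow}, and a transfinite induction along relative-$T_1$ inclusions. The conclusion is then drawn from a Quillen equivalence between presheaves and spaces \cite[Theorem~7.6]{dgrtop}. The same analysis of pushouts is continued in \cite{LeftProperMoore} to study left properness.

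We use none of these tools. The functor $\MM$ preserves all weak equivalences, so it is enough to invert it up to natural weak equivalences, and the inverse need not be an adjoint. We replace the quotient by the action of $\cP$ with the homotopy quotient. Its simplices are strings of reparametrizations followed by an execution path, and two such strings are composed term by term. This turns a $\cP$-flow $Y$ into a flow $\BB Y$, with natural maps
\[
Y\xleftarrow{\ \epsilon\ }\EE Y\xrightarrow{\ \pi\ }\MM\BB Y,
\qquad\qquad \BB\MM X\xrightarrow{\ \rho\ }X .
\]
All three are weak equivalences: $\epsilon$ has an extra degeneracy, $\pi$ forgets a contractible factor, and $\rho$ follows by the two-out-of-three property.

One point requires care. The geometric realization preserves products, which we need for composing paths. But it is not homotopy invariant without a condition on degeneracies, and nothing is assumed about the position of $\id_\ell$ in $\cP(\ell,\ell)$. We obtain both properties by adjoining to $\cP$ new identities which are isolated points.

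The argument does not use the decomposition axiom of reparametrization categories, and it applies to the h- and m-model structures as well (Remark~\ref{hm}). It does not reprove \cite[Theorem~9.11]{Moore1}, which keeps its independent interest.

\subsection*{Outline of the paper}

\begin{itemize}[leftmargin=*]
\item Section~\ref{spaces} states the classical facts about geometric realizations that we use.
\item Sections~\ref{flows} and~\ref{model} set up the adjunction and the model structures appearing in the theorem. Their results are due to Gaucher. We include proofs so that no result of \cite{Moore1} is assumed.
\item Sections~\ref{bar} and~\ref{comparison} are the proof itself. The first constructs $\BB$, $\EE$, $\epsilon$, $\pi$ and $\rho$, and the second deduces the theorem.
\item Appendix~\ref{moore} gives a variant without simplicial spaces for Moore flows.
\end{itemize}

\subsection*{Notations, conventions and prerequisites}

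We keep the notations of \cite{Moore1}. Our references are \cite{AR} for accessible categories and \cite{Hovey} for model categories.
\begin{itemize}[leftmargin=*]
\item Enriched means enriched over the category $\Top$ of Section~\ref{spaces}.
\item $gf$ is $f$ followed by $g$.
\item $\mathbf{D}^n$ is the $n$-disk and $\mathbf{S}^{n-1}$ is its boundary, which is empty for $n=0$.
\item $\inj(I)$ is the class of maps with the right lifting property with respect to $I$, and $\cof(I)$ is the class of maps with the left lifting property with respect to $\inj(I)$.
\end{itemize}

\subsection*{History and credits}

The ingredients are not new. The two-sided bar construction is May's \cite{MayGILS,MayCSF}; see \cite[Appendix~A]{Lind} for topological indexing categories. The product on a homotopy colimit over a monoidal category goes back to B\"okstedt's work on topological Hochschild homology. The closest precedent for our argument is in the theory of diagram spaces, where the bar resolution is used to compare a monoid with the constant diagram on its homotopy colimit; see Schlichtkrull \cite{Schlichtkrull} and Schlichtkrull--Solberg \cite{SchSol}. Adjoining identities is a familiar way of producing the fat realization, cf.\ \cite{Segal,ERW}. Section~\ref{model} uses Quillen's path object argument \cite{Quillen}, with the same path object as \cite{Moore1}, and the appendix adapts Moore's loops of variable length. The general rectification theorems for coloured operads \cite{BM,PS} are related, but are not used. Our contribution is to apply the bar construction to $\cP$-flows, for arbitrary $\cP$, in place of the study of cofibrant objects.

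\section{Reminder about topological and simplicial spaces}\label{spaces}

As in \cite{Moore1}, $\Top$ is the category of $\Delta$-generated spaces, with or without the $\Delta$-Hausdorff condition. It is locally presentable and cartesian closed, with internal hom $\TOP$, and it contains the CW-complexes. Sums, pushouts along closed inclusions and colimits of sequences of one-to-one maps are calculated as in general topological spaces \cite[Section~2 and Appendix~B]{leftproperflow}. So is the product with a finite CW-complex, because the ordinary product with such a space preserves sums and quotients.

A semisimplicial space has faces but no degeneracies. We write $|Z|$ for the realization of a simplicial space and $\|Z\|$ for that of a semisimplicial space. Both are the coend $\int^{n}Z_n\times\Delta^n$ in $\Top$, taken over all monotone maps in the first case and over the one-to-one monotone maps in the second. A space $U$ is identified with a constant simplicial space, and $|U|=U$.

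\begin{prop}[classical]\label{real}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The functor $|-|$ preserves finite products.
\item Let $Z$ be a simplicial space and let $Z'\subset Z$ be a semisimplicial subspace such that the degeneracies induce homeomorphisms $\bigsqcup_{[n]\twoheadrightarrow[k]}Z'_k\cong Z_n$ for all $n$. Then $\|Z'\|\to|Z|$ is a homeomorphism.
\item If a map $f$ of semisimplicial spaces is a homotopy equivalence in each degree, then $\|f\|$ is a homotopy equivalence.
\item Let $Z$ be a semisimplicial space with an augmentation $d_0:Z_0\to Z_{-1}$. Suppose given maps $g:Z_n\to Z_{n+1}$ for $n\geq-1$ such that $d_0g=\id$ and $d_{i+1}g=gd_i$ for $0\leq i\leq n$. Then $\|Z\|\to Z_{-1}$ is a homotopy equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
We recall why these facts hold in $\Top$.

(a) Compare \cite[Theorem~11.5]{MayGILS}. By cartesian closedness, both sides of $|Z\times T|\to|Z|\times|T|$ commute, in each variable, with colimits and with the product by a space. Since $Z=\int^pZ_p\times\Delta[p]$, we are reduced to $|\Delta[p]\times\Delta[q]|\cong\Delta^p\times\Delta^q$ \cite[Lemma~3.1.8]{Hovey}.

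(b) The hypothesis says that $Z$ is the free simplicial space on $Z'$ \cite[Section~1.1]{ERW}. For every space $U$, the simplicial maps $Z\to\TOP(\Delta^\bullet,U)$ are therefore the semisimplicial maps $Z'\to\TOP(\Delta^\bullet,U)$. That is, $\Top(|Z|,U)\cong\Top(\|Z'\|,U)$.

(c) The space $\|Z\|$ is built by successive pushouts along the closed cofibrations $Z_n\times\partial\Delta^n\subset Z_n\times\Delta^n$. It is therefore the usual fat realization, and (c) is \cite[Proposition~A.1(ii)]{Segal}. One applies the gluing theorem to each skeleton, and then the homotopy invariance of colimits of sequences of cofibrations. Neither degeneracies nor separation axioms are involved. The version for weak homotopy equivalences, which would suffice for Theorem~\ref{main}, is \cite[Theorem~2.2]{ERW}.

(d) This is \cite[Lemma~1.12]{ERW}. The map $g:Z_{-1}\to Z_0$ gives a section, and $[z,t]\mapsto[gz,(u,(1-u)t)]$ for $u\in[0,1]$ deforms $\|Z\|$ into it.
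\end{proof}

\section{$\cP$-flows}\label{flows}

\begin{defn}[{\cite[Definition~4.3]{Moore1}}]\label{reparam}
A \emph{reparametrization category} is a nonempty\footnote{Nonemptiness is tacit in \cite{Moore1}. Over the empty category, a $\cP$-flow would be just a set.} small enriched category $\cP$ with an enriched functor $\ot:\cP\times\cP\to\cP$, written $+$ on objects, such that:
\begin{enumerate}
\item $\ot$ is strictly associative;
\item every space $\cP(\ell,m)$ is contractible;
\item every map with target $m_1+m_2$ has the form $\phi_1\ot\phi_2$, where $\phi_i$ has target $m_i$.
\end{enumerate}
\end{defn}

We fix such a category. Axiom (3) will never be used.

\begin{defn}
A \emph{$\cP$-space} $D$ is an enriched presheaf on $\cP$. It consists of spaces $D(\ell)$ and of continuous maps $\cP(\ell,m)\times D(m)\to D(\ell)$, written $(\phi,x)\mapsto x.\phi$, with $x.\id=x$ and $(x.\phi).\psi=x.(\phi\psi)$.
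\end{defn}

\begin{defn}\label{Pflow}
A \emph{$\cP$-flow} $Y$ consists of a set $Y^0$ of states, a $\cP$-space $\PP_{\alpha,\beta}Y:\ell\mapsto\PP^\ell_{\alpha,\beta}Y$ for all $\alpha,\beta\in Y^0$, and continuous maps
\[
*:\PP^{\ell}_{\alpha,\beta}Y\times\PP^{m}_{\beta,\gamma}Y\longrightarrow\PP^{\ell+m}_{\alpha,\gamma}Y
\]
which are associative and satisfy
\begin{equation}\label{nat}
(x.\phi)*(x'.\phi')=(x*x').(\phi\ot\phi').
\end{equation}
A map $f:Y\to Y'$ consists of a set map $f:Y^0\to Y'^0$ and of continuous maps $\PP^\ell_{\alpha,\beta}Y\to\PP^\ell_{f\alpha,f\beta}Y'$, called its \emph{components}, which commute with the action of $\cP$ and with $*$. This defines the category $\PFlow$. When $\cP$ is the terminal category, we omit $\ell$ and obtain the category $\Flow$ of \emph{flows}.
\end{defn}

This is the explicit form of \cite[Definition~6.1]{Moore1}. There, the composition is a map out of the coend $\int^{(\ell,m)}\cP(-,\ell+m)\times\PP^\ell_{\alpha,\beta}Y\times\PP^m_{\beta,\gamma}Y$. By the Yoneda lemma, such a map is a family of maps $*$ satisfying \eqref{nat}.

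\begin{nota}
For a flow $X$, let $\MM X$ be the $\cP$-flow with the same states and the same composition, with $\PP^\ell_{\alpha,\beta}\MM X=\PP_{\alpha,\beta}X$ for all $\ell$, and with $x.\phi=x$ for all $\phi$.
\end{nota}

\begin{prop}\label{adj}
The functor $\MM:\Flow\to\PFlow$ has a left adjoint $\MM_!$, given by $(\MM_!Y)^0=Y^0$ and $\PP_{\alpha,\beta}\MM_!Y=\varinjlim_\ell\PP^\ell_{\alpha,\beta}Y$.
\end{prop}

\begin{proof}
Products in $\Top$ preserve colimits in each variable. By \eqref{nat}, the maps $*$ therefore induce a continuous associative composition on the colimits. The components of a map $f:Y\to\MM X$ are subject exactly to $f(x.\phi)=f(x)$ and $f(x*x')=f(x)*f(x')$. So $f$ is the same thing as a map $\MM_!Y\to X$.
\end{proof}

\begin{prop}\label{locpres}
The category $\PFlow$ is locally presentable.
\end{prop}

\begin{proof}
Limits exist: take the limit of the sets of states, and between $(\alpha_i)$ and $(\beta_i)$ the spaces $\varprojlim_i\PP^\ell_{\alpha_i,\beta_i}Y_i$. By \cite[2.47]{AR}, it remains to prove accessibility.

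Put $S=Y^0$ and $U_\ell=\bigsqcup_{\alpha,\beta}\PP^\ell_{\alpha,\beta}Y$. A $\cP$-flow is then specified in three steps. One first gives a discrete space $S$ and maps $U_\ell\to S\times S$, which is a comma category. One then gives operations $\cP(\ell,m)\times U_m\to U_\ell$ and $U_\ell\times_SU_m\to U_{\ell+m}$, which is an inserter. One finally imposes the equations on endpoints, followed by the remaining axioms, which are equifiers. All the functors involved are accessible, since finite limits in $\Top$ commute with sufficiently filtered colimits. These three constructions preserve accessibility \cite[2.43, 2.72 and 2.76]{AR}.
\end{proof}

\section{Homotopy theory of $\cP$-flows}\label{model}

\begin{defn}\label{classes}
A map of $\cP$-flows is a \emph{q-fibration} if its components are Serre fibrations. It is a \emph{weak equivalence} if it is bijective on states and its components are weak homotopy equivalences. It is an \emph{h-equivalence} if it is bijective on states and its components are homotopy equivalences.
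\end{defn}

\begin{nota}
A set is viewed as a $\cP$-flow without execution paths. For a space $U$, let $\Glob_\ell(U)$ be the $\cP$-flow with states $0$ and $1$, with $\PP_{0,1}=\cP(-,\ell)\times U$, and with no other execution paths. With $n\geq0$ and $\ell$ arbitrary, let
\begin{align*}
I&=\{\Glob_\ell(\mathbf{S}^{n-1})\to\Glob_\ell(\mathbf{D}^n)\}\cup\{\varnothing\to\{0\},\ \{0,1\}\to\{0\}\},\\
J&=\{\Glob_\ell(\mathbf{D}^n\times\{0\})\to\Glob_\ell(\mathbf{D}^n\times[0,1])\}.
\end{align*}
\end{nota}

\begin{thm}\label{qmodel}
The weak equivalences, the q-fibrations and the class $\cof(I)$ form a model structure on $\PFlow$ in which every object is fibrant.
\end{thm}

This is the \emph{q-model structure} of \cite[Theorem~8.8]{Moore1}. For the terminal category, it is the q-model structure of flows.

\begin{proof}
Let $W$ be the class of weak equivalences. It is closed under retracts and has the two-out-of-three property. By Proposition~\ref{locpres}, $\PFlow$ is bicomplete and all its objects are small. By the recognition theorem \cite[Theorem~2.1.19]{Hovey}, it suffices to show that $\inj(J)$ is the class of q-fibrations, that $\inj(I)=W\cap\inj(J)$, and that $\cof(J)\subset W$.

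By the Yoneda lemma, a map $\Glob_\ell(U)\to Y$ is a pair of states $(\alpha,\beta)$ with a map $U\to\PP^\ell_{\alpha,\beta}Y$. Hence $\inj(J)$ is the class of q-fibrations, and every map to the terminal object belongs to it. Lifting against the last two maps of $I$ means being bijective on states. Hence $\inj(I)=W\cap\inj(J)$.

Let $j:Y\to Y'$ belong to $\cof(J)$. Lifting against the map from $Y$ to the terminal object gives $r:Y'\to Y$ with $rj=\id$. Let $\Path(Y')$ be the $\cP$-flow with the states of $Y'$, the spaces $\TOP([0,1],\PP^\ell_{\alpha,\beta}Y')$, and the pointwise operations. The endpoint map $\Path(Y')\to Y'\times Y'$ is a q-fibration, and $(jr,\id)j=(j,j)$ lifts through it by constant paths. So $(jr,\id)$ lifts to a map $h:Y'\to\Path(Y')$. On states the endpoint map is the diagonal, so $jr$ and $h$ fix all states. The components of $h$ are homotopies from those of $jr$ to the identities. Thus $j$ is an h-equivalence.
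\end{proof}

\section{The bar construction of a $\cP$-flow}\label{bar}

\begin{nota}
View the multiplicative monoid $\{0,1\}$, with the discrete topology, as a category with one object. Since it is commutative, multiplication is also a strictly associative tensor product on it. Let $\cQ\subset\cP\times\{0,1\}$ consist of all the maps $(\phi,0)$ and of the maps $e_\ell:=(\id_\ell,1)$. It is a subcategory closed under $\ot$. We identify $(\phi,0)$ with $\phi$.
\end{nota}

Thus $\cQ$ is $\cP$ with a new, isolated identity $e_\ell$ at each object, and $e_\ell\ot e_m=e_{\ell+m}$. The projection $\cQ\to\cP$, written $\phi\mapsto\bar\phi$, is an enriched functor which preserves $\ot$.

\begin{defn}
Let $D$ be a $\cP$-space and let $\ell$ be an object of $\cP$. The simplicial space $E^\ell_\bullet D$ is defined by
\[
E^\ell_nD=\bigsqcup_{\ell_0,\dots,\ell_n}\cP(\ell,\ell_0)\times\cQ(\ell_0,\ell_1)\times\dots\times\cQ(\ell_{n-1},\ell_n)\times D(\ell_n).
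\]
The degeneracy $s_i$ inserts $e_{\ell_i}$, and the face $d_i$ removes the object $\ell_i$:
\[
d_i(\psi,\phi_1,\dots,\phi_n,x)=
\begin{cases}
(\bar\phi_1\psi,\phi_2,\dots,\phi_n,x)&\text{if } i=0,\\
(\psi,\phi_1,\dots,\phi_{i+1}\phi_i,\dots,\phi_n,x)&\text{if } 0<i<n,\\
(\psi,\phi_1,\dots,\phi_{n-1},x.\bar\phi_n)&\text{if } i=n.
\end{cases}
\]
The simplicial space $B_\bullet D$ is defined in the same way, with the first coordinate omitted everywhere. There are simplicial maps $D(\ell)\xleftarrow{\epsilon}E^\ell_\bullet D\xrightarrow{\pi}B_\bullet D$ given by
\[
\epsilon(\psi,\phi_1,\dots,\phi_n,x)=x.(\bar\phi_n\cdots\bar\phi_1\psi),\qquad
\pi(\psi,\phi_1,\dots,\phi_n,x)=(\phi_1,\dots,\phi_n,x).
\]
\end{defn}

\begin{prop}\label{equiv}
For every $\cP$-space $D$ and every $\ell$, the induced maps
\[
D(\ell)\xleftarrow{\ \epsilon\ }|E^\ell_\bullet D|\xrightarrow{\ \pi\ }|B_\bullet D|
\]
are homotopy equivalences.
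\end{prop}

\begin{proof}
Let $E'\subset E^\ell_\bullet D$ and $B'\subset B_\bullet D$ consist of the simplices in which every $\phi_i$ belongs to $\cP$. They are stable under faces, because a composite of two maps of $\cP$ is never a new identity. The new identities are open and closed points. Sorting the $n$-simplices according to the positions of the new identities therefore gives the decomposition required in Proposition~\ref{real}(b). Hence we may replace $|E^\ell_\bullet D|$ by $\|E'\|$ and $|B_\bullet D|$ by $\|B'\|$.

The map $\pi:E'_n\to B'_n$ is a sum of projections, each of which forgets a contractible factor $\cP(\ell,\ell_0)$. So Proposition~\ref{real}(c) applies to $\pi$.

Augment $E'$ by $\epsilon:E'_0\to D(\ell)$. Put $g(x)=(\id_\ell,x)$ for $x\in D(\ell)$, and
\[
g(\psi,\phi_1,\dots,\phi_n,x)=(\id_\ell,\psi,\phi_1,\dots,\phi_n,x).
\]
The formulas for the faces give $d_0g=\id$ and $d_{i+1}g=gd_i$. So Proposition~\ref{real}(d) applies to $\epsilon$.
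\end{proof}

\begin{thm}\label{rect}
There are functors $\BB:\PFlow\to\Flow$ and $\EE:\PFlow\to\PFlow$, natural h-equivalences
\[
Y\xleftarrow{\ \epsilon_Y\ }\EE Y\xrightarrow{\ \pi_Y\ }\MM\BB Y,
\]
and a natural map of flows $\rho_X:\BB\MM X\to X$ such that $\MM(\rho_X)\,\pi_{\MM X}=\epsilon_{\MM X}$.
\end{thm}

\begin{proof}
Let $\EE Y$ and $\BB Y$ have the set of states $Y^0$, and put
\[
\PP^\ell_{\alpha,\beta}\EE Y=|E^\ell_\bullet\PP_{\alpha,\beta}Y|,\qquad
\PP_{\alpha,\beta}\BB Y=|B_\bullet\PP_{\alpha,\beta}Y|.
\]
For $\EE Y$, define the action of $\cP$ and the composition on $n$-simplices by
\begin{align*}
(\psi,\phi_1,\dots,\phi_n,x).\chi&=(\psi\chi,\phi_1,\dots,\phi_n,x),\\
(\psi,\phi_1,\dots,\phi_n,x)*(\psi',\phi'_1,\dots,\phi'_n,x')&=(\psi\ot\psi',\phi_1\ot\phi'_1,\dots,\phi_n\ot\phi'_n,x*x').
\end{align*}
For $\BB Y$, use the second formula without its first coordinate.

These maps are continuous, and the action is clearly simplicial. The composition commutes with the degeneracies because $e_\ell\ot e_m=e_{\ell+m}$. It commutes with $d_i$ for $i<n$ by the functoriality of $\ot$, and with $d_n$ by \eqref{nat}. It is associative because $\ot$ and the composition of $Y$ are. It satisfies \eqref{nat} because $\psi\chi\ot\psi'\chi'=(\psi\ot\psi')(\chi\ot\chi')$. The map $\pi$ preserves $*$ and is invariant under the action. The map $\epsilon$ commutes with the action, and it preserves $*$ by the functoriality of $\ot$ and \eqref{nat}.

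Each of the algebraic identities just checked is a commutative diagram of finite products of simplicial spaces, the spaces $\cP(\ell,m)$ being constant. By Proposition~\ref{real}(a), they remain true after realization. Hence $\EE Y$ is a $\cP$-flow, $\BB Y$ is a flow, and $\epsilon_Y$ and $\pi_Y$ are maps of $\cP$-flows, all naturally in $Y$. Both maps are the identity on states, so they are h-equivalences by Proposition~\ref{equiv}.

If $Y=\MM X$, the action on $x$ is trivial. Then $(\phi_1,\dots,\phi_n,x)\mapsto x$ is a simplicial map which preserves $*$, and its composite with $\pi$ is $\epsilon$. Its realization is $\rho_X$.
\end{proof}

\section{Comparison of flows and $\cP$-flows}\label{comparison}

\begin{thm}\label{main}
For every reparametrization category $\cP$, the adjunction $\MM_!\dashv\MM$ is a Quillen equivalence between the q-model structures of $\PFlow$ and of $\Flow$.
\end{thm}

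\begin{proof}
For a map of flows $f$, the maps $f$ and $\MM f$ agree on states and, since $\cP$ is nonempty, have the same components. So $\MM$ preserves q-fibrations, and it preserves and reflects weak equivalences. In particular it is a right Quillen functor, and its total right derived functor is the functor which it induces on homotopy categories.

We now apply the two-out-of-three property to Theorem~\ref{rect}. By naturality of $\epsilon$ and $\pi$, the functor $\MM\BB$ preserves weak equivalences, and hence so does $\BB$. The equality $\MM(\rho_X)\pi_{\MM X}=\epsilon_{\MM X}$ shows that $\MM(\rho_X)$ is a weak equivalence, and hence so is $\rho_X$. Thus $\BB$ also induces a functor on homotopy categories, where we have natural isomorphisms
\[
\epsilon\pi^{-1}:\MM\BB\cong\id,\qquad\rho:\BB\MM\cong\id.
\]
The total right derived functor of $\MM$ is therefore an equivalence of categories. A Quillen adjunction with this property is a Quillen equivalence \cite[Proposition~1.3.13]{Hovey}.
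\end{proof}

\begin{rem}\label{hm}
The h- and m-model structures are defined by using, in Definition~\ref{classes}, the fibrations and weak equivalences of the h- or m-model structure of $\Top$. They are constructed for flows in \cite[Theorem~7.4]{QHM}, and for the categories $\cG$ and $\cM$ of Appendix~\ref{moore} in \cite[Section~3]{Regular} and \cite[Section~4]{Directed}. In both structures, every h-equivalence is a weak equivalence. The proof above therefore shows, without change, that $\MM_!\dashv\MM$ is a Quillen equivalence for these structures whenever they exist.
\end{rem}

\appendix

\section{The case of Moore flows}\label{moore}

Let $\cP$ be one of the reparametrization categories $\cG$ and $\cM$ of \cite[Section~4]{Moore1}. Their objects are the real numbers $\ell>0$. The maps $\ell\to m$ are the nondecreasing homeomorphisms $[0,\ell]\to[0,m]$ for $\cG$, and the nondecreasing continuous surjections for $\cM$. The tensor product is concatenation. Moore flows are the $\cG$-flows. In these two cases, Theorem~\ref{rect} can be proved without any realization, by keeping only the $0$-simplices and letting their length vary continuously.

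\begin{proof}[Second proof of Theorem~\ref{rect} for $\cG$ and $\cM$]
Let $\mu_r:r\to1$ be the isomorphism $t\mapsto t/r$. For a $\cP$-space $D$, an element of $E^\ell_0D$ is a pair $(\psi,x)\in\cP(\ell,r)\times D(r)$ for some $r>0$. Give it the coordinates $(\theta,r,u)=(\mu_r\psi,r,x.\mu_r^{-1})$. We obtain bijections
\[
E^\ell_0D\cong\cP(\ell,1)\times(0,\infty)\times D(1),\qquad B_0D\cong(0,\infty)\times D(1),
\]
and we give these sets the topologies of the right-hand sides. Define $\EE Y$, $\BB Y$, $\epsilon$, $\pi$ and $\rho$ on these spaces, for $D=\PP_{\alpha,\beta}Y$, by the formulas of Section~\ref{bar} with $n=0$. The algebraic identities are unaffected by the change of topology.

To check continuity, let $c_{r,s}=(\mu_r\ot\mu_s)\mu_{r+s}^{-1}$. This is the homeomorphism $[0,1]\to[0,2]$ which takes $r/(r+s)$ to $1$ and is affine on each side of that point. Both $c_{r,s}$ and its inverse depend continuously on $(r,s)$. In coordinates,
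\begin{gather*}
(\theta,r,u)*(\theta',s,v)=\bigl(c_{r,s}^{-1}(\theta\ot\theta'),\ r+s,\ (u*v).c_{r,s}\bigr),\qquad
(\theta,r,u).\chi=(\theta\chi,r,u),\\
\epsilon(\theta,r,u)=u.\theta,\qquad\pi(\theta,r,u)=(r,u),\qquad\rho(r,u)=u.
\end{gather*}
All these maps are continuous, and so is the composition of $\BB Y$, obtained by omitting the first coordinate.

The map $\pi$ forgets the contractible factor $\cP(\ell,1)$. Contracting this factor to $\mu_\ell$ deforms $\epsilon$ into $(\theta,r,u)\mapsto u.\mu_\ell$, which forgets two contractible factors and then applies a homeomorphism. So $\pi$ and $\epsilon$ are h-equivalences.
\end{proof}

\end{document}
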